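\documentclass{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Permanents, variances and powers of products of complex linear functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Pate's conjecture of 1984: if $A$ is a positive semi-definite $n\times n$ matrix and $J_k$ is the $k\times k$ all-ones matrix, then $\per(J_k\otimes A)\ge k!^n(\per A)^k$. We show more, namely that the sequence $\per(J_k\otimes A)/k!^n$ is log-convex. Both statements come from a sharp variance inequality, which also gives sharp reverse H\"older inequalities for products of complex linear functionals.
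\end{abstract}

\section*{-1. Introduction}

Section 0 states Pate's conjecture, the older inequalities around it, and the cases known so far. Section~\ref{new} contains the analytic work. It ends with Theorem~\ref{var}, a sharp lower bound for the variance of the logarithm of a product of linear functionals under a weighted Gaussian measure. Our first step resembles Frenkel's method [F] of bounding a Gaussian moment by expanding it as a sum of squares. We use an expansion of the variance, which allows non-integer exponents.

In Section~\ref{prod}, we integrate the variance bound and translate it into permanents. This yields the main result, Theorem~\ref{pate}: Pate's conjecture in a stronger form, with all cases of equality. Theorem~\ref{holder} is the corresponding statement for $L^q$ norms on the sphere. The more general conjecture of Liang, So and Zhang, recalled below, is not settled here.

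\section*{0. Old inequalities on permanents}

We write $A\ge0$ when $A=(a_{i,j})$ is a positive semi-definite Hermitian $n\times n$ matrix. Its permanent $\per A=\sum_{\pi\in\mathfrak S_n}\prod_i a_{i,\pi(i)}$ is then at least $\prod_i a_{i,i}$, by a theorem of Marcus [Mar]. Lieb [L] showed that for any splitting of $A$ into blocks, the polynomial
\begin{equation}\label{lieb}
\per\begin{pmatrix}\lambda A'&B\\B^*&A''\end{pmatrix}=\sum_t c_t\lambda^t
\end{equation}
has non-negative coefficients, so that $\per A\ge\per A'\cdot\per A''$. Frenkel [F] obtained the hafnian counterpart by exhibiting each coefficient as a squared norm in the symmetric tensor algebra. Through the Wick formula, he turned it into an inequality for Gaussian moments and for products of real linear functionals.

The Kronecker product $J_k\otimes A$ consists of $k\times k$ blocks equal to $A$. Lieb's inequality gives $\per(J_k\otimes A)\ge(\per A)^k$, but for diagonal $A$ the left hand side is larger by a factor of $k!^n$. Pate [P] conjectured that this factor can always be inserted:
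\begin{equation}\label{P}
\per(J_k\otimes A)\ge k!^n(\per A)^k\qquad(A\ge0).
\end{equation}
He proved the case $k=2$. The case $n=2$ is due to Liang, So and Zhang (see [Z]), and the case of non-negative entries follows from a theorem of Brualdi [Br]. The survey [Z] singles out $k=3$ and $n=3$ as the next open cases, and the conjecture is restated in [YP]. We know of no later progress.

Liang, So and Zhang conjectured more generally that
\begin{equation}\label{LSZ}
\per(B\otimes A)\ge(\per B)^n(\per A)^k
\end{equation}
for $A\ge0$ of size $n$ and $B\ge0$ of size $k$; see [Z]. Ando [An] proved this with the right hand side multiplied by $\max(n!^{-k},k!^{-n})$.

\section{A new inequality on variances}\label{new}

Let $\gamma$ be the measure on $\C^d$ with density $\pi^{-d}e^{-|z|^2}$. In this section, $\ell_j(z)=\sum_a v_{j,a}z_a$ $(j=1,\dots,n)$ are pairwise non-proportional linear functionals of norm 1, and $p_1,\dots,p_n$ are positive reals. Put
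$$f=\sum_j p_j\log|\ell_j|^2,\qquad \Omega=\{z:\ \ell_1(z)\cdots\ell_n(z)\ne0\}.$$
Let $\mu$ be the probability measure proportional to $e^f\gamma$. The symbols $E$, $\Var$, $\langle u,w\rangle=E(u\bar w)$ and $\|\cdot\|$ refer to $\mu$. We write $\partial_a=\partial/\partial z_a$, $\db_a=\partial/\partial\bar z_a$ and $\psi=\Gamma'/\Gamma$.

The functions $|\ell_i|^{2p_i-2}$ and $|\ell_i\ell_j|^{-1}$ $(i\ne j)$ are locally Lebesgue integrable. In particular, $\rho:=1+\sum_i1/|\ell_i|$ belongs to $L^2(\mu)$.

\subsection{A sum of squares}

Consider the functions $u\in L^2(\mu)$ whose distributional derivatives $\db_au$ on $\Omega$ are in $L^2(\mu)$. They form a Hilbert space with the inner product
$$Q(u,w)=\langle u,w\rangle+\sum_a\langle\db_au,\db_aw\rangle .$$
Let $H$ be the closure of $C_c^\infty(\Omega)$ in this space. For $h\in L^2(\mu)$, the Riesz representation theorem defines $Kh\in H$ by
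$$Q(Kh,\tau)=\langle h,\tau\rangle\qquad(\tau\in H).$$
The objects $Q$, $H$ and $K$ do not depend on the choice of unitary coordinates. Multiplication by a bounded Lipschitz function maps $H$ into itself.

Products of dilated one-variable cutoffs give functions $\chi_\nu\in C_c^\infty(\Omega)$ with $0\le\chi_\nu\le1$ and $|\nabla\chi_\nu|\le C\rho$, such that $\chi_\nu=1$ on any given compact subset of $\Omega$ for large $\nu$. By dominated convergence, we have two facts.
\begin{itemize}
\item[(i)] If $u$ is smooth on $\Omega$, and $\rho u$ and all $\db_au$ are in $L^2(\mu)$, then $u\in H$.
\item[(ii)] If $U$ is smooth on $\Omega$, and $\rho U$ and $\partial_1U$ are Lebesgue integrable, then $\int\partial_1U=0$.
\end{itemize}

\begin{theorem}\label{squares}
Put $D_j=\sum_av_{j,a}\db_a$. Then
$$\Var f\ge\sum_{j=1}^np_j\re\langle D_jf,\;K(1/\bar\ell_j)\rangle .$$
\end{theorem}

\begin{proof}
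The formal adjoint of $\db_a$ in $L^2(\mu)$ is
$$\db_a^*=-\partial_a+\bar z_a-\partial_af .$$
Since $\partial_af$ is holomorphic on $\Omega$, the commutator $[\db_b,\db_a^*]$ is 1 for $a=b$ and 0 otherwise. Take $w_1,\dots,w_d\in C_c^\infty(\Omega)$ and put $h=\sum_a\db_a^*w_a$. Then
\begin{align*}
\|h\|^2&=\sum_a\|w_a\|^2+\sum_{a,b}\langle\db_bw_a,\db_aw_b\rangle\\
&=\sum_aQ(w_a,w_a)-\sum_{a<b}\|\db_bw_a-\db_aw_b\|^2 .
\end{align*}
Also $\langle f-Ef,h\rangle=\sum_a\langle\db_af,w_a\rangle$. Therefore
\begin{align*}
\Var f={}&\sum_a\bigl(2\re\langle\db_af,w_a\rangle-Q(w_a,w_a)\bigr)\\
&+\|f-Ef-h\|^2+\sum_{a<b}\|\db_bw_a-\db_aw_b\|^2 .
\end{align*}
Discard the squares in the second line, and let $w_a\to K\db_af$ in $H$. We obtain $\Var f\ge\sum_a\langle\db_af,K\db_af\rangle$. It remains to substitute $\db_af=\sum_jp_j\bar v_{j,a}/\bar\ell_j$ in the second argument.
\end{proof}

\noindent{\bf Remark.} The formula for $\|h\|^2$ is the Morrey--Kohn--H\"ormander identity [H]. Expressing a variance through such a resolvent is an idea of Helffer and Sj\"ostrand [HS].

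The relation to [L] and [F], which is not needed for the proofs, is the following. Suppose that the $p_j$ are integers and put $R=\prod\ell_j^{p_j}$. Multiplication by $R$ carries $L^2(\mu)$ to $L^2(\gamma)$ and turns the $\db_a^*$ into creation operators, which generate a symmetric tensor algebra. If $P$ is another product of linear functionals, then the squared norms of the graded components of $\bar PR$ are Lieb's coefficients $c_t$ in \eqref{lieb}; compare [NS]. Theorem~\ref{squares} expands $fR$ instead of $\bar PR$, and keeps all components of positive degree.

\subsection{Functions of one variable}

Only the definitions and the statements of the lemmas in this subsection are used later. For $x>0$, put
$$\sigma(x)=\int_0^\infty\frac{e^{-t}}{x+t}\,dt,\qquad
\kappa(x)=\int_0^\infty\frac{te^{-t}}{x+t}\,dt=1-x\sigma(x).$$
Then $\kappa(0)=1$ and $\sigma(x)=O(1+|\log x|)$. Integration by parts gives
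\begin{equation}\label{sk}
x\sigma'=-\kappa,\qquad \kappa-\kappa'=\sigma,\qquad -x\kappa'=1-(1+x)\kappa .
\end{equation}

\begin{lemma}\label{kappa}
For $x>0$, we have
\begin{gather}
0<-x\kappa'\le\kappa,\qquad 3x\kappa'^2\le\kappa^2,\label{k1}\\
\int_0^\infty\kappa(x+t)e^{-t}\,dt=\frac{1-x\kappa(x)}2>\frac{\kappa(x)}2 .\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
The first part of \eqref{k1} follows by differentiating under the integral sign. The integral in \eqref{k2} is a convolution, equal to $\frac12\int_0^\infty t^2e^{-t}(x+t)^{-1}dt=(1-x\kappa)/2$. This exceeds $\kappa/2$ by the last formula in \eqref{sk}.

Now put $\theta=-x\kappa'/\kappa=1/\kappa-1-x$. Then $\theta'=\theta(1+x+\theta)/x-1$. The positive function $c=\theta/\sqrt x$ tends to 0 at $0$ and at $\infty$. At its maximum point, $\theta'=\theta/(2x)$, that is,
$$1=c^2+c\Bigl(\sqrt x+\frac1{2\sqrt x}\Bigr)\ge c^2+\sqrt2\,c .$$
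Hence $c^2\le2-\sqrt3<1/3$ everywhere.
\end{proof}

Fix $p>0$. For functions of $r>0$, consider the Stein operator of the gamma distribution,
$$SF=(r-p-1)F-rF'=-r^{-p}e^r\bigl(r^{p+1}e^{-r}F\bigr)' .$$
On functions of polynomial growth at $\infty$, its inverse is
\begin{equation}\label{inv}
(S^{-1}F)(r)=\frac1r\int_0^\infty F(r+t)\Bigl(1+\frac tr\Bigr)^pe^{-t}\,dt ,
\end{equation}
which preserves positivity. In integrals over $s\in(0,1)$ we write $y=1-s$, and we evaluate $\sigma$, $\kappa$, $\kappa'$ at $yr$. Define
$$b(r)=\int_0^1s^p\sigma\,ds,\qquad g(r)=-rb'(r)=\int_0^1s^p\kappa\,ds,\qquad \dot b=\frac{\partial b}{\partial p}.$$
The function $g$ is strictly decreasing, lies between 0 and 1, and tends to 0 at $\infty$. The functions $b$, $\dot b$ and $g'$ are $O(1+|\log r|)$.

\begin{lemma}\label{ode}
We have $Sg=rb-1$ and $S\dot b=b-\psi'(1+p)$.
\end{lemma}

\begin{proof}
Integrating the $s$-derivative of $s^{p+1}\kappa$, we get $(p+1)g=1+r\int_0^1s^{p+1}\kappa'\,ds$. Also $rg'=r\int_0^1s^py\kappa'\,ds$. Thus
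$$Sg=r\int_0^1s^p(\kappa-\kappa')\,ds-1=rb-1 .$$
It follows that $(Sb)'=b-(Sg)/r=1/r$. Since $\int_0^\infty(Sb)r^pe^{-r}dr=0$, we must have $Sb=\log r-\psi(1+p)$. Now differentiate this with respect to $p$.
\end{proof}

The proof in the next subsection produces a gain $\Lambda$ and a loss $\Theta$. They are defined by
\begin{gather*}
\omega=p\dot b+b-pgb,\qquad \Lambda=S^{-1}\omega,\\
\phi=\max\Bigl(p,\ \frac1g-p\Bigr),\qquad
\varepsilon=\frac{r\phi'^2}{4\phi^2},\qquad
\Theta=\frac{(1+(\phi-p)g)^2}{4r\phi(1-\varepsilon)} .
\end{gather*}
The weight $\phi$ is smooth except where $pg=1/2$. This happens for at most one $r$, which we ignore.

\begin{lemma}\label{gain}
We have $\varepsilon\le1/3$ and $0<\Theta<\Lambda$.
\end{lemma}

\begin{proof}
Put
$$\Theta_0=\frac{g(1-pg)}r,\qquad \Delta=\frac{\max(pg-\frac12,\,0)^2}{pr},\qquad I=\int_0^1s^py\kappa\,ds .$$
We shall show that
\begin{equation}\label{sandwich}
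\Theta\le\Theta_0+\Delta+\frac I{4r}<\Lambda .
\end{equation}

{\it The first inequality.} Where $pg>1/2$, we have $\phi=p$, $\varepsilon=0$ and $\Theta=1/(4pr)=\Theta_0+\Delta$. Suppose that $pg<1/2$, so that $\phi=(1-pg)/g$. By \eqref{k1} and the Cauchy--Schwarz inequality,
$$rg'^2\le\frac13\Bigl(\int_0^1s^p\sqrt y\,\kappa\,ds\Bigr)^2\le\frac{gI}3\le\frac{g^2}3 .$$
Hence $\varepsilon=rg'^2/\bigl(4g^2(1-pg)^2\bigr)\le1/3$. Moreover, $\Theta=\Theta_0/(1-\varepsilon)$, so
$$\Theta-\Theta_0=\frac{g'^2}{4g(1-pg)(1-\varepsilon)}\le\frac{3g'^2}{4g}\le\frac I{4r}.$$

{\it The second inequality.} For any $F$, we have $S(F/r)=(r-p)F/r-F'$. Lemma~\ref{ode} gives $(r-p)g/r=b-1/r+g/r+g'$. Using these, we find
$$S\Theta_0=g-g'-pgb-pg^2/r+pgg' .$$
Therefore $\omega=S\Theta_0+W_1+W_2$, where
$$W_1=p\dot b+b-g+g',\qquad W_2=pg\,(g/r-g').$$
It suffices to prove that $S^{-1}W_1>I/(4r)$ and $S^{-1}W_2\ge\Delta$.

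By definition, $W_1=\int_0^1s^p\bigl[(1+p\log s)\sigma-\kappa+y\kappa'\bigr]ds$. The function $s^{p+1}\sigma\log s$ vanishes at both ends of $(0,1)$, and its $s$-derivative is
$$s^p\Bigl[\bigl(1+(p+1)\log s\bigr)\sigma+\frac{s\log s}y\,\kappa\Bigr].$$
Subtracting this from the integrand and using $\sigma=\kappa-\kappa'$, we get
$$W_1=\int_0^1s^p\Bigl[\Bigl(\frac{-\log s}y-1\Bigr)\kappa+(-\log s-y)(-\kappa')\Bigr]ds\ge\frac I2 ,$$
because $-\log s\ge y+y^2/2$. Since $\kappa$ is decreasing, \eqref{inv} and \eqref{k2} now give
$$S^{-1}W_1\ge\frac1{2r}\int_0^1s^py\int_0^\infty\kappa(yr+t)e^{-t}\,dt\,ds>\frac I{4r}.$$

Finally, the identity in \eqref{k2}, with $x\to0$, shows that
$$g(p)\le\int_0^\infty e^{-py}\kappa(py)\,dy=\frac1{2p}.$$
So the continuously differentiable function $\Delta$ vanishes for $r\ge p$. Since $-g'\le g/r$ by \eqref{k1}, we obtain
$$S\Delta=(r-p)\Delta-2\max\bigl(pg-\tfrac12,\,0\bigr)g'\le-2pgg'\le W_2 .$$
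Thus $\Delta\le S^{-1}W_2$, and \eqref{sandwich} is proved.
\end{proof}

\subsection{One functional at a time}

We estimate each term in Theorem~\ref{squares} separately, in coordinates adapted to $\ell_j$. Isolating one functional in this way goes back to Marcus [Mar]; it also plays a part in the recent solution of Chollet's conjecture [ZT].

\begin{theorem}\label{one}
For each $j$,
$$\re\langle D_jf,\;K(1/\bar\ell_j)\rangle\ge p_j\psi'(1+p_j).$$
The inequality is strict unless $\ell_j$ is orthogonal to all the other $\ell_i$.
\end{theorem}

\begin{proof}
Choose unitary coordinates in which $\ell_j=z_1$. Put $p=p_j$ and $r=|z_1|^2$, and regard the functions of the previous subsection as functions of $z$ through $r$. Let
$$\zeta=z_1\partial_1f-p=z_1\sum_{i\ne j}\frac{p_iv_{i,1}}{\ell_i}.$$
This function is holomorphic on $\Omega$, and $\zeta/z_1\in L^2(\mu)$. We have $D_jf=\db_1f=(p+\bar\zeta)/\bar z_1$. Let $T$ denote the left hand side in the theorem.

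{\it Step 1: integration by parts.} For $m=0,1$ and a smooth function $F$ of $r$, put $U=z_1\bar\zeta^{\,m}Fe^{f-|z|^2}$. On $\Omega$,
$$\partial_1U=\bar\zeta^{\,m}(\zeta F-SF)\,e^{f-|z|^2}.$$
We apply (ii) with $m=0$, $F=\dot b$, and with $m=1$, $F=\Lambda$. In the first case, integrability is clear from the logarithmic bounds on $b$ and $\dot b$. In the second case, $r^{p+1}\Lambda$ is bounded by a polynomial in $r$. So $|U|$ is at most a polynomial times
$$e^{-|z|^2}\Bigl(\sum_{i\ne j}\frac1{|\ell_i|}\Bigr)\prod_{i\ne j}|\ell_i|^{2p_i},$$
and $\rho U$ is integrable. The same bound shows that $E(\Lambda|\zeta|^2)$ is finite, and so is $E|\omega\zeta|$. Using Lemma~\ref{ode} and taking real parts, we obtain
\begin{equation}\label{stein}
Eb=\psi'(1+p)+E(\dot b\re\zeta),\qquad E(\omega\re\zeta)=E(\Lambda|\zeta|^2).
\end{equation}

{\it Step 2: comparison with the orthogonal case.} Put $u=bz_1$. Then $\db_1u=-gz_1/\bar z_1$ is bounded, the other $\db_au$ vanish, and $u\in H$ by (i). Since $\db_1^*=-\partial_1+\bar z_1-(p+\zeta)/z_1$, Lemma~\ref{ode} gives
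$$u+\db_1^*\db_1u=\frac{rb-Sg+g\zeta}{\bar z_1}=\frac{1+g\zeta}{\bar z_1}.$$
Hence $w:=K(1/\bar z_1)-u$ belongs to $H$ and satisfies
\begin{equation}\label{weak}
Q(w,\tau)=-\langle g\zeta/\bar z_1,\tau\rangle
\end{equation}
for $\tau\in C_c^\infty(\Omega)$, and so for all $\tau\in H$. Taking $\tau=u+w=K(1/\bar z_1)$, we get
$$\re\langle1/\bar z_1,w\rangle=\re Q(w,u+w)=-E(gb\re\zeta)-\re\langle g\zeta/\bar z_1,w\rangle .$$
Substitute this in $T=\re\langle(p+\bar\zeta)/\bar z_1,\,u+w\rangle$. The result is
$$T=E\bigl(pb+(b-pgb)\re\zeta\bigr)+X,\qquad X:=\re\langle(\bar\zeta-pg\zeta)/\bar z_1,\,w\rangle .$$
By \eqref{stein} and the definition of $\omega$,
\begin{equation}\label{T}
T=p\psi'(1+p)+E(\Lambda|\zeta|^2)+X .
\end{equation}

{\it Step 3: completing squares.} Let $M>p$ and $\phi_M=\min(\phi,M)$. Define $\varepsilon_M$ and $\Theta_M$ from $\phi_M$ as $\varepsilon$ and $\Theta$ were defined from $\phi$. As a function of $z$, the weight $\phi_M$ is bounded and Lipschitz, so $\phi_Mw\in H$. We have
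\begin{align*}
\re Q(w,\phi_Mw)&\ge E\bigl(\phi_M|w|^2+\phi_M|\db_1w|^2-\sqrt r\,|\phi_M'|\,|w|\,|\db_1w|\bigr)\\
&\ge E\bigl(\phi_M(1-\varepsilon_M)|w|^2\bigr).
\end{align*}
By \eqref{weak} with $\tau=\phi_Mw$, and because $\phi_M\ge p$,
\begin{align*}
X&=\re Q(w,\phi_Mw)+\re\bigl\langle(\bar\zeta+(\phi_M-p)g\zeta)/\bar z_1,\,w\bigr\rangle\\
&\ge E\Bigl(\phi_M(1-\varepsilon_M)|w|^2-\bigl(1+(\phi_M-p)g\bigr)\frac{|\zeta|\,|w|}{\sqrt r}\Bigr)
\ge-E(\Theta_M|\zeta|^2).
\end{align*}
Where $\phi<M$, we have $\Theta_M=\Theta$. Where $\phi>M$, we have $\varepsilon_M=0$ and $(M-p)g<1$, so $\Theta_M\le1/(Mr)$. Since $E(|\zeta|^2/r)$ is finite, letting $M\to\infty$ gives $X\ge-E(\Theta|\zeta|^2)$. With \eqref{T}, this yields
$$T\ge p\psi'(1+p)+E\bigl((\Lambda-\Theta)|\zeta|^2\bigr).$$
By Lemma~\ref{gain}, the last term is positive unless $\zeta$ vanishes identically. The functions $1/\ell_i$ have distinct polar hyperplanes, so they are linearly independent. Thus $\zeta\equiv0$ only if $v_{i,1}=0$ for all $i\ne j$.
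\end{proof}

\begin{theorem}\label{var}
We have
$$\Var f\ge\sum_{j=1}^np_j^2\,\psi'(1+p_j),$$
with equality if and only if the $\ell_j$ are pairwise orthogonal.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{squares} and~\ref{one}. In the orthogonal case, the $|\ell_j|^2$ are independent gamma variables under $\mu$, of shapes $1+p_j$. Their logarithms have variances $\psi'(1+p_j)$, so equality holds.
\end{proof}

\section{Powers of products of linear functionals}\label{prod}

We now pass from variances to moments, and from moments to permanents and norms. From here on, the functionals are allowed to be proportional. The link with permanents is the following standard identity; see [A] or [YP].

\bigskip\noindent{\bf Complex Wick formula.} {\it If $\ell_1,\dots,\ell_N$ are linear functionals on $\C^d$ with Gram matrix $G$, then}
\begin{equation}\label{wick}
\int|\ell_1\cdots\ell_N|^2\,d\gamma=\per G .
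\end{equation}

\begin{theorem}\label{convex}
Let $\ell_1,\dots,\ell_n$ be linear functionals of norm 1 on $\C^d$, and let $p_1,\dots,p_n>0$. The function
$$\Phi(t)=\log\int\prod_j|\ell_j|^{2tp_j}\,d\gamma-\sum_j\log\Gamma(1+tp_j)$$
is identically zero if the $\ell_j$ are pairwise orthogonal. Otherwise it is strictly convex on $[0,\infty)$, and $\Phi(0)=0$.
\end{theorem}

\begin{proof}
In the orthogonal case, the $|\ell_j|^2$ are independent exponential variables under $\gamma$, so $\Phi\equiv0$. In general, $\Phi$ is continuous at 0 and $\Phi(0)=0$. For $t>0$, put $q_j=tp_j$, and form $f$ and $\mu$ with the exponents $q_j$. Differentiation under the integral sign gives
$$t^2\Phi''(t)=\Var f-\sum_jq_j^2\,\psi'(1+q_j).$$
If no two functionals are proportional, then Theorem~\ref{var} finishes the proof.

If some are proportional, merge them and add their exponents. This does not change $f$ or $\mu$. It strictly increases $\sum q_j^2\psi'(1+q_j)$, because
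$$q\,\psi'(1+q)=\int_0^\infty\frac{x/q}{e^{x/q}-1}\,e^{-x}\,dx$$
is strictly increasing in $q$. So Theorem~\ref{var}, applied to the merged system, gives $\Phi''(t)>0$.
\end{proof}

\begin{theorem}\label{pate}
Let $A\ge0$ be an $n\times n$ matrix. Put $m_0=1$ and $m_k=\per(J_k\otimes A)/k!^n$. Then
$$m_k^2\le m_{k-1}m_{k+1},\qquad m_km_l\le m_{k+l}\qquad(k,l\ge1).$$
In particular, Pate's conjecture is true:
$$\per(J_k\otimes A)\ge k!^n(\per A)^k\qquad(k\ge2).$$
Each of these three inequalities is strict, except when $A$ is diagonal or has a zero row, in which case all are equalities.
\end{theorem}

\begin{proof}
If $A$ has a zero row, then $m_k=0$ for all $k\ge1$. Otherwise its diagonal entries are positive. Replacing $A$ by $DAD$, with $D$ positive diagonal, multiplies $m_k$ by $(\det D)^{2k}$. So we may assume that $a_{i,i}=1$ for all $i$.

Then $A$ is the Gram matrix of functionals $\ell_1,\dots,\ell_n$ of norm 1. Listing each of them $k$ times gives the Gram matrix $J_k\otimes A$. By \eqref{wick}, we have $\log m_k=\Phi(k)$, where $\Phi$ is formed with $p_1=\dots=p_n=1$.

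If $A$ is diagonal, then $\Phi\equiv0$. If not, then $\Phi$ is strictly convex with $\Phi(0)=0$, by Theorem~\ref{convex}. Hence
$$2\Phi(k)<\Phi(k-1)+\Phi(k+1),\qquad \Phi(k)+\Phi(l)<\Phi(k+l)$$
for $k,l\ge1$, and $k\Phi(1)<\Phi(k)$ for $k\ge2$.
\end{proof}

For $0<q\le\infty$, let $\|\cdot\|_q$ be the $L^q$ (quasi-)norm for the uniform probability measure on the unit sphere of $\C^n$.

\begin{theorem}\label{holder}
Let $P=\ell_1\cdots\ell_n$ be a product of non-zero linear functionals on $\C^n$, and let $P_0=z_1\cdots z_n$. For $0<q<q'\le\infty$,
$$\frac{\|P\|_{q'}}{\|P\|_q}\ge\frac{\|P_0\|_{q'}}{\|P_0\|_q},$$
with equality if and only if the $\ell_j$ are pairwise orthogonal.
\end{theorem}

Explicitly, $\|P_0\|_q^q=\Gamma(n)\,\Gamma(1+q/2)^n/\Gamma(n+nq/2)$ for finite $q$, and $\|P_0\|_\infty=n^{-n/2}$.

\begin{proof}
Normalize the $\ell_j$, and form $\Phi$ with all $p_j=1$. In polar coordinates, $\int|P|^qd\gamma$ and $\int|P_0|^qd\gamma$ have the same radial factor. So
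$$\|P\|_q/\|P_0\|_q=\exp\bigl(\Phi(q/2)/q\bigr).$$
By Theorem~\ref{convex}, this is constant in $q$ in the orthogonal case, and strictly increasing otherwise. The case $q'=\infty$ follows by taking the limit.
\end{proof}

Earlier work on these moments is concerned with the sign of $\Phi$. For integer exponents, Arias-de-Reyna [A] deduced $\Phi\ge0$ from Lieb's inequality, and so solved the complex linear polarization problem. The real counterpart, the Gaussian product inequality, was conjectured for even exponents by Frenkel [F], who proved it for squares. Ouimet and Greaves [OG] have now proved it for all positive exponents, and their theorem gives $\Phi\ge0$ in general by averaging over phases. Since $\Phi(0)=\Phi'(0)=0$, Theorem~\ref{convex} strengthens this complex inequality from positivity to convexity. The endpoint $(q,q')=(2,\infty)$ of Theorem~\ref{holder} is the bound that Yuan and Parrilo [YP] derived from Pate's conjecture.

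Two questions remain. Theorem~\ref{pate} proves \eqref{LSZ} whenever $A$ or $B$ is a direct sum of matrices of rank one, but the general case is open. We also do not know whether $\haf(J_{2k}\otimes A)/(2k-1)!!^n$ is log-convex in $k$ for real $A\ge0$. The proof of Theorem~\ref{squares} relies on $f$ being pluriharmonic on $\Omega$, so it does not carry over to the real case.

\section*{References}

\noindent
[An] T.\ Ando, Inequalities for permanents, Hokkaido Math.\ J.\ 10 (1981), 18--36.

\bigskip\noindent
[A] J.\ Arias-de-Reyna, Gaussian variables, polynomials and permanents, Linear Algebra Appl.\ 285 (1998), 107--114.

\bigskip\noindent
[Br] R.\ A.\ Brualdi, Permanent of the direct product of matrices, Pacific J.\ Math.\ 16 (1966), 471--482.

\bigskip\noindent
[F] P.\ E.\ Frenkel, Pfaffians, hafnians and products of real linear functionals, Math.\ Res.\ Lett.\ 15 (2008), 351--358; arXiv:0704.0028.

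\bigskip\noindent
[HS] B.\ Helffer, J.\ Sj\"ostrand, On the correlation for Kac-like models in the convex case, J.\ Statist.\ Phys.\ 74 (1994), 349--409.

\bigskip\noindent
[H] L.\ H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math.\ 113 (1965), 89--152.

\bigskip\noindent
[L] E.\ H.\ Lieb, Proofs of some conjectures on permanents, J.\ Math.\ Mech.\ 16 (1966), 127--134.

\bigskip\noindent
[Mar] M.\ Marcus, The Hadamard theorem for permanents, Proc.\ Amer.\ Math.\ Soc.\ 15 (1964), 967--973.

\bigskip\noindent
[NS] D.\ J.\ Newman, H.\ S.\ Shapiro, Certain Hilbert spaces of entire functions, Bull.\ Amer.\ Math.\ Soc.\ 72 (1966), 971--977.

\bigskip\noindent
[OG] F.\ Ouimet, D.\ Greaves, A proof of the strong Gaussian product inequality conjecture, arXiv:2609.20234.

\bigskip\noindent
[P] T.\ H.\ Pate, An inequality involving permanents of certain partitioned Hermitian matrices, Linear Algebra Appl.\ (1984).

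\bigskip\noindent
[YP] C.\ Yuan, P.\ A.\ Parrilo, Maximizing products of linear forms, and the permanent of positive semidefinite matrices, arXiv:2002.04149.

\bigskip\noindent
[Z] F.\ Zhang, An update on a few permanent conjectures, Special Matrices 4 (2016), 305--316; arXiv:1608.02844.

\bigskip\noindent
[ZT] T.\ Zhang, A solution to Chollet's permanent conjecture, arXiv:2612.07595.

\end{document}
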